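\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Th}{Theorem}
\newcommand{\Disc}{\textsc{NDP-Disc}}
\newcommand{\Cyl}{\textsc{NDP-Cylinder}}
\DeclareMathOperator{\osc}{osc}

\title{\large \textbf{AN APPROXIMATION SCHEME FOR NODE-DISJOINT PATHS IN A DISC AND IN A CYLINDER}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a graph $G$ and $k$ source-sink pairs, the \emph{maximum node-disjoint paths problem} asks to link as many pairs as possible by paths having no vertex in common. Suppose that $G$ is drawn in a disc with all sources and sinks on the boundary, or in a cylinder with the sources on one boundary circle and the sinks on the other. Robertson and Seymour showed how to decide in polynomial time whether \emph{all} pairs can be linked. For the maximization problems, the best known ratio is $O(\log k)$, due to Chuzhoy, Kim and Li, and their complexity has remained open.

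We show that both problems are \textbf{NP}-hard, and that both admit a polynomial-time approximation scheme. The scheme rests on a structural result: once a small fraction of an optimal solution in a disc has been dropped, the remaining paths can be rerouted so that each of them is described by $O(\log k)$ bits. We can therefore list all the paths that may be needed, and choose among them by computing an independent set in an outerstring graph.
\end{abstract}

\section{Introduction}\label{secIntro}

Given an undirected graph $G$ with $n$ vertices and $k$ pairs (source, sink) of vertices, the \emph{maximum node-disjoint paths problem} (\textsc{NDP}) asks for a largest \emph{routable} set of pairs, i.e., a largest set of pairs that can be linked by pairwise vertex-disjoint paths. Sources and sinks are called \emph{terminals}.

When $k$ is fixed, \textsc{NDP} is polynomial-time solvable~\cite{RS95}. When $k$ is part of the input, it is \textbf{NP}-hard even in planar graphs~\cite{Lynch}. A greedy algorithm achieves the ratio $O(\sqrt n)$~\cite{KS}, and Chuzhoy, Kim and Li~\cite{CKL} obtained the ratio $\tilde O(n^{9/19})$ in planar graphs. A constant ratio can be achieved if the graph remains planar after adding an edge between the terminals of each pair~\cite{STV}. On the other hand, unless $\mathbf{NP}\subseteq \mathrm{DTIME}(n^{O(\log n)})$, the problem is hard to approximate within $2^{\Omega(\sqrt{\log n})}$ in planar graphs, even if all the sources lie on one face~\cite{CKN}.

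We are interested in the case where the sinks are constrained as well. In \Disc, the graph is drawn without crossings in a disc, and all the terminals lie on its boundary. In \Cyl, it is drawn in a cylinder, with the sources on one boundary circle and the sinks on the other. In both cases, Robertson and Seymour~\cite{RS86} characterized the routable sets and showed how to recognize and route them in polynomial time. (For edge-disjoint paths, recognition is already \textbf{NP}-complete in a disc~\cite{Schw,Naves}.) The difficulty thus lies in choosing the pairs, and the usual multicommodity flow relaxation is of little help, since its gap is $\Omega(\sqrt n)$ even in a grid with all terminals on the boundary (see~\cite{CKL}).

Chuzhoy, Kim and Li~\cite{CKL} gave $O(\log k)$-approximation algorithms for \Disc{} and \Cyl, which are subroutines of their algorithm for planar graphs. They proceed by a reduction to a selection problem for parallel pairs, called \textsc{DPSP}, which they approximate within a factor 8. As far as we know, their ratio has not been improved since, and neither problem was known to be \textbf{NP}-hard.

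In this paper, we settle both questions. For every $\varepsilon>0$, we show how to route at least $1-\varepsilon$ times the optimal number of pairs, in a disc or in a cylinder, in deterministic time $k^{O(1/\varepsilon^2)}n^{O(1)}$ (Theorems~\ref{thDisc} and~\ref{thCyl}). We also prove that both problems are \textbf{NP}-hard (Theorem~\ref{thHard}). As the optimum is an integer not exceeding $k$, they have no fully polynomial scheme unless $\mathbf{P}=\mathbf{NP}$.

The idea of the scheme is the following. In a disc, a path can be pushed towards the boundary until it is stopped by the paths that it encloses. Its shape then depends only on a \emph{profile}, which counts these paths along the boundary. There are exponentially many profiles. However, dropping a few paths creates some slack, and the parts of a profile that are far from the path can then be rounded coarsely. We show that almost all the rounded profiles have very short descriptions, and that they can be rounded consistently, so that the new paths are still disjoint.

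Several ingredients come from earlier work. The distance between faces that we use is the one underlying the criterion of~\cite{RS86}, and obtaining disjoint paths from a labeling of the faces is a classical method (see for instance~\cite{Schr}). Dropping one level out of every $q$ is the shifting technique of~\cite{Baker}. Recording distant information with less precision is the principle of the exponential histograms of~\cite{DGIM}. Finally, we use the algorithm of Keil, Mitchell, Pradhan and Vatshelle~\cite{KMPV} for outerstring graphs as a black box.

In our algorithms, we assume that $k\ge2$, that the $2k$ terminals are distinct and have degree 1, and that the drawing meets the boundary at the terminals only. To achieve this, it suffices to move the graph slightly inwards and to replace each occurrence of a terminal by a new pendant vertex on the boundary. This does not change the routable sets.

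\section{A reformulation using profiles}\label{secProfiles}

Let $G$ be drawn in a disc. The \emph{faces} are the connected components of the disc minus the drawing. The terminals cut the boundary into arcs, called \emph{gaps}, and we denote by $F_p$ the face containing the gap $p$. Two faces are \emph{adjacent} if some vertex is incident with both, and $d$ denotes the distance between faces for this adjacency relation. Given a set $R$ of faces, $\partial R$ is the subgraph formed by the edges that have a face of $R$ on exactly one side. A path between two terminals cuts the disc into two sides, and it \emph{separates} the faces on one side from those on the other.

\begin{Lemma}\label{lemBasic}
The following properties hold:
\begin{itemize}
\item[$(1)$] if each of $t$ disjoint paths between terminals separates $F$ from $F'$, then $d(F,F')\ge t$,
\item[$(2)$] the vertices of odd degree in $\partial R$ are the terminals such that exactly one of the two neighboring gaps lies in a face of $R$.
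\end{itemize}
\end{Lemma}
\begin{proof}
If a path separates two adjacent faces, then it contains every vertex incident with both. Hence, each step from a face to an adjacent one crosses at most one of the $t$ paths, which gives $(1)$. When turning around a non-terminal vertex, we enter $R$ as often as we leave it. At a terminal, the two sides of the only edge are the faces of the two neighboring gaps. This gives $(2)$.
\end{proof}

Number the terminals from $1$ to $2k$ along the boundary, and the gaps from $0$ to $2k-1$, so that terminal $i<2k$ lies between gaps $i-1$ and $i$. The \emph{span} of a pair $e$ with terminals $i<j$ is the set of gaps $I_e=\{i,\dots,j-1\}$.

Fix an optimal set $S$ of pairs, linked by disjoint paths $P_e$ ($e\in S$). The \emph{inside} of $P_e$ is its side containing the gaps of $I_e$. By planarity, the spans of two pairs of $S$ are nested or disjoint, and their insides are nested or disjoint accordingly. We define the \emph{depth} of a gap $p$ and the \emph{level} of a pair $e\in S$ by
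\[
\delta(p)=|\{f\in S: p\in I_f\}|,\qquad a_e=|\{f\in S: I_e\subseteq I_f\}|.
\]
The depths of two consecutive gaps differ by at most 1, and they are equal unless the terminal between them belongs to a pair of $S$. For $p\in I_e$, the number of pairs $f\in S$ with $p\in I_f\subseteq I_e$ is $\delta(p)-a_e+1$.

A \emph{profile} for a pair $e$ is a function $g$ from $I_e$ to the positive integers. It defines the set of faces
\[
R(g)=\{F: d(F,F_p)<g(p)\text{ for some }p\in I_e\}.
\]
This set can be computed from $g$ without knowing $S$. The next lemma reduces routing to the choice of profiles.

\begin{Lemma}\label{lemProfiles}
Let $S'\subseteq S$, and assume that each $e\in S'$ has a profile $g_e$ such that:
\begin{itemize}
\item[$(1)$] $g_e(p)\le\delta(p)-a_e+1$ for each $p\in I_e$,
\item[$(2)$] $g_e(p)\ge g_f(p)+1$ whenever $f\in S'$ and $p\in I_f\subsetneq I_e$.
\end{itemize}
Then the subgraphs $\partial R(g_e)$, $e\in S'$, are pairwise vertex-disjoint, and each of them contains a path linking the corresponding pair.
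\end{Lemma}
\begin{proof}
Write $R_e=R(g_e)$. Let $p\in I_e$, and let $F$ be a face outside $P_e$. Every path $P_f$ with $f\in S$ and $p\in I_f\subseteq I_e$ separates $F_p$ from $F$. By Lemma~\ref{lemBasic} and Property $(1)$, we have $d(F,F_p)\ge g_e(p)$. Hence, all the faces of $R_e$ lie inside $P_e$. Since $g_e$ is positive, it follows that $F_p\in R_e$ if and only if $p\in I_e$. By Lemma~\ref{lemBasic} again, the two terminals of $e$ are the only vertices of odd degree in $\partial R_e$, so they lie in the same component of this subgraph.

Now take distinct $e,f\in S'$. If $I_e$ and $I_f$ are disjoint, then both $P_e$ and $P_f$ separate any face of $R_e$ from any face of $R_f$. Two such faces are at distance at least 2, so no vertex lies in both $\partial R_e$ and $\partial R_f$.

Otherwise, say $I_f\subsetneq I_e$. A vertex $v$ of $\partial R_f$ is incident with a face $F$ such that $d(F,F_p)<g_f(p)$ for some $p\in I_f$. Every face $F'$ incident with $v$ then satisfies $d(F',F_p)\le g_f(p)<g_e(p)$, and so belongs to $R_e$. Thus, $v$ is not in $\partial R_e$.
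\end{proof}

\section{A near-optimal solution using dyadic rounding}\label{secRounding}

We keep the notation of Section~\ref{secProfiles}. Fix an integer $q\ge2$, and set
\[
Q=5q,\qquad L=\lceil\log_2(2k)\rceil,\qquad m=11q^2L.
\]
Our goal is to satisfy the hypotheses of Lemma~\ref{lemProfiles}, for most of $S$, with profiles taken from a small family that does not depend on $S$. We shall round both the depths and the positions of the gaps.

We begin with the depths. Let $\pi(v)$ be the largest power of 2 dividing the positive integer $v$. For each integer $a\ge1$, let
\[
V_a=\{v\in\mathbb Z: a\le v\le a+Q\,\pi(v)\},
\]
and, for an integer $x\ge a$, let $\rho_a(x)$ be the smallest element of $V_a$ that is at least $x$.

\begin{Lemma}\label{lemValues}
For $x\ge a$, the value $\rho_a(x)$ exists, and:
\begin{itemize}
\item[$(1)$] if $a\le a'\le x'\le x$, then $\rho_a(x)\ge\rho_{a'}(x')$,
\item[$(2)$] $\rho_a(x)-a\le(1+3/Q)(x-a)$,
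\item[$(3)$] two distinct elements of $V_a$ that are at least $x$ differ by at least $(x-a)/Q$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $y=x-a$. If $y\le Q$, then $x\in V_a$. Otherwise, let $t$ be the smallest power of 2 with $t\ge y/(Q-1)$, so that $t<2y/(Q-1)\le3y/Q$. The first multiple $v$ of $t$ with $v\ge x$ satisfies $v-a<y+t\le Qt\le Q\pi(v)$, and hence lies in $V_a$. This proves existence and $(2)$.

Property $(1)$ holds because any element of $V_a$ that is at least $a'$ belongs to $V_{a'}$. For $(3)$, the difference of two such elements $v,v'$ is a nonzero multiple of $\min(\pi(v),\pi(v'))$, which is at least $(x-a)/Q$.
\end{proof}

We now turn to the positions. A \emph{dyadic interval} is a set of gaps of the form $\{i2^j,\dots,(i+1)2^j-1\}$. For such an interval $J$, let $\osc(J)=\max_J\delta-\min_J\delta$. Given $e\in S$, a dyadic interval $J\subseteq I_e$ is \emph{flat for $e$} if
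\[
Q\cdot\osc(J)\le\min\nolimits_J\delta-a_e .
\]
Single gaps of $I_e$ are flat, and so are the dyadic subintervals of a flat interval. The maximal flat intervals therefore partition $I_e$, and we call them the \emph{cells} of $e$. If $J$ is the cell of $e$ containing $p$, we set
\[
D_e(p)=\rho_{a_e}\left(\max\nolimits_J\delta\right).
\]

\begin{Lemma}\label{lemRounded}
For each $e\in S$, the function $D_e$ has the following properties:
\begin{itemize}
\item[$(1)$] $\delta(p)\le D_e(p)\le\delta(p)+(\delta(p)-a_e)/q$ for each $p\in I_e$,
\item[$(2)$] $D_e(p)\ge D_f(p)$ whenever $f\in S$ and $p\in I_f\subsetneq I_e$,
\item[$(3)$] its value on the first cell is $a_e$, and its values on two consecutive cells are at most three places apart in the increasing list of the elements of $V_{a_e}$.
\end{itemize}
\end{Lemma}
\begin{proof}
Write $a=a_e$. Let $J$ be the cell containing $p$, and let $y=\delta(p)-a$. Since $J$ is flat, $\max_J\delta-a\le(1+1/Q)y$. By Lemma~\ref{lemValues}$(2)$,
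\[
D_e(p)-a\le(1+3/Q)(1+1/Q)y\le(1+5/Q)y=y+y/q .
\]
The lower bound in $(1)$ is immediate.

If $I_f\subsetneq I_e$, then $a<a_f$, so any interval that is flat for $f$ is flat for $e$. The cell of $e$ containing $p$ thus includes the cell of $f$ containing $p$, and $(2)$ follows from Lemma~\ref{lemValues}$(1)$.

As terminals are distinct, the first gap of $I_e$ has depth $a$. The first cell is flat, so $\delta$ equals $a$ on all of it, and $\rho_a(a)=a$. Finally, let $J$ and $J'$ be two neighboring cells, on which the maxima of $\delta$ are $M$ and $M'$ respectively, with $M\le M'$. Set $\sigma=\max(1,(M-a)/Q)$. We have $\min_{J'}\delta\le M+1$, and $J'$ is flat, so
\[
M'-M\le1+(M+1-a)/Q\le3\sigma .
\]
By Lemma~\ref{lemValues}$(3)$, the elements of $V_a$ in $[M,M')$ are at least $\sigma$ apart. There are thus at most three of them, which proves $(3)$.
\end{proof}

A given pair may have many cells, but this cannot happen often:

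\begin{Lemma}\label{lemCells}
At most $|S|/q$ pairs of $S$ have more than $m$ cells.
\end{Lemma}
\begin{proof}
Let $u_e$ be the number of dyadic intervals in $I_e$ that are not flat for $e$. The span $I_e$ has at most $2L$ maximal dyadic subintervals, and its cells are obtained from them by halving non-flat intervals as long as possible. Hence, $e$ has at most $2L+u_e$ cells.

Fix a dyadic interval $J$. The pairs $e\in S$ with $J\subseteq I_e$ have nested spans, and so have distinct levels. If $J$ is not flat for such a pair, then $0\le\min_J\delta-a_e<Q\osc(J)$. Therefore, $J$ is counted in $u_e$ for at most $Q\osc(J)$ pairs $e$.

Moreover, $\osc(J)$ is at most the number of terminals of pairs of $S$ that lie between two gaps of $J$. Each terminal lies in this way within at most $L$ dyadic intervals. It follows that
\[
\sum_{e\in S}u_e\le Q\sum_J\osc(J)\le2QL|S|=10qL|S| .
\]
Hence, at most $|S|/q$ pairs have $u_e>10q^2L$. Every other pair has at most $2L+10q^2L\le m$ cells.
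\end{proof}

We can now define our family. For $0\le r<q$ and $a\le v$, let $\lambda_r(a,v)$ be the number of integers in $(a,v]$ that are not congruent to $r$ modulo $q$. A profile $g$ for a pair $e$ is \emph{short} if there exist:
\begin{itemize}
\item integers $a\in\{1,\dots,k\}$ and $r\in\{0,\dots,q-1\}$,
\item a partition of $I_e$ into consecutive dyadic intervals $J_1,\dots,J_t$, with $t\le m$,
\item values $v_1=a,v_2,\dots,v_t$ in $V_a\cap[a,2k]$, any two consecutive ones being at most three places apart in $V_a$,
\end{itemize}
such that $g$ equals $1+\lambda_r(a,v_i)$ on $J_i$ for each $i$. The following lemma is the core of the paper.

\begin{Lemma}\label{lemMain}
There are $k^{O(q^2)}$ short profiles, and they can be listed in time $k^{O(q^2)}$. Moreover, there is a set $S'\subseteq S$ with $|S'|\ge(1-2/q)|S|$ whose pairs have short profiles satisfying the hypotheses of Lemma~\ref{lemProfiles}.
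\end{Lemma}
\begin{proof}
A partition of $I_e$ into $t\le m$ dyadic intervals arises from the maximal dyadic subintervals of $I_e$ by repeated halving. This process is a binary forest with $t$ leaves, hence with fewer than $2m$ nodes. It is described by one bit per node, in preorder, telling whether the node is halved. There are thus at most $4^m$ partitions, and at most $7^m$ sequences of values for each. In total, we have to list at most $k^2q\cdot28^m=k^{O(q^2)}$ descriptions.

For the second claim, choose $r$ such that at most $|S|/q$ pairs of $S$ have a level congruent to $r$ modulo $q$. Let $S'$ be obtained from $S$ by removing these pairs, together with those having more than $m$ cells. By Lemma~\ref{lemCells}, $|S'|\ge(1-2/q)|S|$. Depths and levels are still those defined by $S$. For $e\in S'$, set
\[
g_e(p)=1+\lambda_r(a_e,D_e(p)).
\]
We have $D_e(p)\le2k$ by Lemma~\ref{lemRounded}$(1)$, so this profile is short by Lemma~\ref{lemRounded}$(3)$.

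Let $x=D_e(p)-a_e$ and $y=\delta(p)-a_e$. These are integers with $y\le x\le y+y/q$, and hence $x\le y+\lfloor y/q\rfloor\le y+\lfloor x/q\rfloor$. Among $x$ consecutive integers, at least $\lfloor x/q\rfloor$ are congruent to $r$. Therefore, $g_e(p)\le1+x-\lfloor x/q\rfloor\le1+y$, which is Property $(1)$ of Lemma~\ref{lemProfiles}.

Next, let $f\in S'$ and $p\in I_f\subsetneq I_e$. By Lemma~\ref{lemRounded}, we have $a_e<a_f\le D_f(p)\le D_e(p)$. The interval $(a_e,D_e(p)]$ thus contains both the interval $(a_f,D_f(p)]$ and the integer $a_f$, which is not congruent to $r$. Hence, $g_e(p)\ge g_f(p)+1$, which is Property $(2)$.
\end{proof}

\section{Assembling the algorithm}\label{secAlgo}

It remains to choose disjoint paths in an explicit list. We use the following result of~\cite{KMPV}: given polygonal arcs in a disc, each having an endpoint on the boundary, and having $N$ segments in total, a maximum-weight set of pairwise disjoint arcs can be found in time $O(N^3)$.

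To apply it, take a polygonal drawing of $G$ with $n^{O(1)}$ segments. Each path between terminals becomes such an arc, and two arcs meet if and only if the paths share a vertex. (If general position is desired, give each path its own lane along each edge, and let the paths through a vertex cross pairwise in a small disc around it. This increases $N$ only polynomially.) We obtain the following algorithm:\\

\underline{\textbf{Algorithm} $A_1$}

\textbf{Input:} An instance of \Disc, and an integer $q\ge2$.

\textbf{Output:} Disjoint paths linking at least $1-2/q$ times the optimal number of pairs.

\begin{itemize}
\item For each pair $e$ and each short profile $g$ for $e$ do:
\begin{itemize}
\item Compute $R(g)$ and $\partial R(g)$,
\item If $\partial R(g)$ contains a path linking $e$, add one such path to a list $\mathcal P$.
\end{itemize}
\item Output a largest set of disjoint paths of $\mathcal P$, using~\cite{KMPV}.
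\end{itemize}

Two paths for the same pair share their terminals, so the output links distinct pairs. By Lemmas~\ref{lemProfiles} and~\ref{lemMain}, $\mathcal P$ contains at least $(1-2/q)|S|$ disjoint paths, whichever path is picked in each subgraph $\partial R(g)$. There are $k^{O(q^2)}$ profiles, each handled in time $n^{O(1)}$, and the last step is polynomial in $n$ and $|\mathcal P|$. Taking $q=\lceil2/\varepsilon\rceil$, we get:

\begin{Th}\label{thDisc}
For any $\varepsilon\in(0,1)$, a solution to \Disc{} of value at least $1-\varepsilon$ times the optimum can be computed in time $k^{O(1/\varepsilon^2)}n^{O(1)}$.
\end{Th}

\section{From the cylinder to the disc}\label{secCyl}

Let us now consider \Cyl. If we delete a set of vertices containing a path between the two boundary circles, then the cylinder can be cut along this path, and an instance of \Disc{} remains. We show that this can be done at little cost.

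\begin{Lemma}\label{lemCut}
Given an instance of \Cyl{} and $q\ge2$, one can compute in time $k^{O(q)}n^{O(1)}$ a list of vertex sets, each containing a path between the two circles, with the following property. If the optimum $\kappa$ exceeds $q$, then, for some set $X$ of the list, at least $(1-2/q)\kappa$ pairs can be routed in $G-X$.
\end{Lemma}
\begin{proof}
Assume $\kappa>q$. Lift $G$ to the universal cover of the cylinder, an infinite strip with deck translation $\tau$. Faces, gaps, $d$ and $\partial$ are defined in the strip as in the disc, and Lemma~\ref{lemBasic} holds there with the same proof, for paths between the two boundary lines. Since $G$ contains a path between the two circles, each face of the strip is bounded.

An optimal solution lifts to disjoint paths $P_i$, $i\in\mathbb Z$, numbered in order along the strip, with $\tau(P_i)=P_{i+\kappa}$. Let $\delta(F)=i$ if the face $F$ lies between $P_i$ and $P_{i+1}$, and let $\delta(p)=\delta(F_p)$ for each gap $p$.

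We first replace these paths by ones that depend only on the boundary. Define
\[
\varphi(F)=\min_p\bigl(\delta(p)+d(F_p,F)\bigr),
\]
where $p$ ranges over the gaps of both lines. By Lemma~\ref{lemBasic}$(1)$, $\varphi\ge\delta$. Hence, $\varphi$ is finite and $\varphi(F_p)=\delta(p)$. Moreover, $\varphi(\tau F)=\varphi(F)+\kappa$, and the values of $\varphi$ on adjacent faces differ by at most 1.

Let $B_i=\partial\{F:\varphi(F)<i\}$. On the faces around a vertex of $B_i$, the function $\varphi$ takes exactly the two values $i-1$ and $i$. Consequently, the $B_i$'s are vertex-disjoint. Each of them is finite, as it contains at most one lift of each edge. By Lemma~\ref{lemBasic}$(2)$, $B_i$ contains a path $P'_i$ with the same ends as $P_i$. Since $\tau(B_i)=B_{i+\kappa}$, the paths $P'_0,\dots,P'_{\kappa-1}$ project to $\kappa$ disjoint paths in $G$, which form an optimal solution.

We now approximate $\varphi$. Let $b=\lceil\kappa/q\rceil<2\kappa/q$. Call $i$ an \emph{anchor} if its remainder modulo $\kappa$ is a multiple of $b$. There are at most $q$ anchors in each period. Let $\hat\delta(p)$ be the largest anchor not exceeding $\delta(p)$, and let
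\[
\psi(F)=\min_p\bigl(\hat\delta(p)+d(F_p,F)\bigr).
\]
Then $\varphi-(b-1)\le\psi\le\varphi$ and $\psi(\tau F)=\psi(F)+\kappa$. Let $X$ be the set of vertices of $G$ having a lift incident both with a face where $\psi<0$ and with a face where $\psi\ge0$.

The subgraph $\partial\{F:\psi(F)<0\}$ is finite, and its vertices project into $X$. Along each boundary line, $\psi$ is negative far away in one direction and positive far away in the other. By Lemma~\ref{lemBasic}$(2)$, this subgraph thus has an odd number of odd-degree vertices on each line, and none elsewhere. One of its components must then meet both lines, so $X$ contains a path between the two circles.

Suppose that a vertex of $B_i$ is incident with faces $F,F'$ such that $\psi(F)<0\le\psi(F')$. Then $i-1\le\varphi(F)\le b-2$ and $i\ge\varphi(F')\ge0$, i.e., $0\le i<b$. Therefore, the projections of $P'_b,\dots,P'_{\kappa-1}$ avoid $X$, and they link $\kappa-b\ge(1-2/q)\kappa$ pairs.

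It remains to list the candidates for $X$. The function $\hat\delta$ is determined by $\kappa$, by the pairs linked by the anchor paths $P_0,P_b,P_{2b},\dots$ of one period, and by the lift of the sink of $P_0$ once the lift of its source is fixed. Indeed, the ends of the other anchor paths of this period lie between those of $P_0$ and $\tau(P_0)$. Draw a curve between the two circles that avoids the vertices and crosses each edge at most once. Its lifts cut the strip into sheets, and $P_0$ ends within $n$ sheets of its source. There are thus $k^{O(q)}n$ candidates for $\hat\delta$.

For each candidate, fix a lift $\tilde F$ of each face $F$ of $G$. Create an arc from $F$ to $F'$ of length $1+j\kappa$ whenever $\tau^j\tilde F$ is adjacent to $\tilde F'$. The values $\psi(\tilde F)$ are shortest-path values in this finite digraph, with initial labels given by $\hat\delta$. We compute them by the Bellman--Ford algorithm, and deduce $X$. The candidate is discarded if there is a negative cycle, or if $X$ contains no path between the circles. Neither happens for the correct one.
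\end{proof}

\underline{\textbf{Algorithm} $A_2$}

\textbf{Input:} An instance of \Cyl, and an integer $q\ge2$.

\textbf{Output:} Disjoint paths linking at least $1-4/q$ times the optimal number of pairs.

\begin{itemize}
\item For each set of at most $q$ pairs, route it if possible, using~\cite{RS86}.
\item For each set $X$ given by Lemma~\ref{lemCut}, run Algorithm $A_1$ on $G-X$, with the pairs whose terminals are not in $X$.
\item Return the largest of the solutions obtained.
\end{itemize}

If $\kappa\le q$, the first step finds an optimal solution. Otherwise, the second step routes at least $(1-2/q)^2\kappa\ge(1-4/q)\kappa$ pairs. Taking $q=\lceil4/\varepsilon\rceil$, we get:

\begin{Th}\label{thCyl}
For any $\varepsilon\in(0,1)$, a solution to \Cyl{} of value at least $1-\varepsilon$ times the optimum can be computed in time $k^{O(1/\varepsilon^2)}n^{O(1)}$.
\end{Th}

\section{A hardness proof using nested capacities}\label{secHard}

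We now show that the approximation cannot be avoided. We work with $k$ sources listed from bottom to top on the left side of a rectangle, and $k$ sinks listed likewise on its right side. Two pairs \emph{cross} if their sources and their sinks appear in opposite orders. On each side, we are given a \emph{laminar} family of intervals of terminals (any two are nested or disjoint), and each interval $I$ has a positive integer \emph{capacity} $c(I)$. A set of pairs is \emph{feasible} if no two of them cross, and if each interval $I$ contains at most $c(I)$ of their terminals.

\begin{Lemma}\label{lemGrid}
One can build in polynomial time a subgraph of a rectangular grid, with the sources on its left side and the sinks on its right side, in which the routable sets are exactly the feasible sets.
\end{Lemma}
\begin{proof}
The grid has $k$ rows, and the $i$th row starts at the $i$th source and ends at the $i$th sink. After the column of sources, which has no vertical edges, consider the left intervals by nondecreasing size. For each interval $I$, append $|I|$ columns, in which vertical edges are present only between rows of $I$. Among the horizontal edges leaving the last of these columns to the right in the rows of $I$, keep only $\min(c(I),|I|)$. Then append a complete $k\times k$ grid, followed by the mirror construction for the right intervals. All the other horizontal edges are present.

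An interval considered before $I$ is contained in $I$ or disjoint from it. Hence, the edges kept for a left interval $I$ separate the sources in $I$ from all the sinks, and symmetrically on the right. Together with planarity, this shows that routable sets are feasible.

Conversely, in a $t\times t$ grid, any $j$ vertices of the first column can be joined to any $j$ vertices of the last one by disjoint paths. This follows from Menger's theorem, since fewer than $j$ vertices miss a column, a row meeting the first set, and a row meeting the second. By planarity, these paths preserve the vertical order. Given a feasible set, start a path at each of its sources and move to the right, using the square grid of each interval to bring the paths to the edges that were kept. Do the same from the sinks, and join the two families in the central grid. The order is preserved and no two pairs cross, so each source is joined to its own sink.
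\end{proof}

Our instances are stacks of \emph{blocks}. A block is a set of pairs whose terminals are consecutive on each side, and the blocks appear in the same order on both sides. Each block has a \emph{quota}, and some \emph{ports}, which are positions between two of its consecutive terminals. Each port $x$ is \emph{upward} or \emph{downward}, and has a \emph{threshold} $\theta(x)$. There are three types of blocks. Below, we list the pairs of a block from bottom to top on each side, and mark the ports by bars.

\begin{itemize}
\item A block of type A has quota 1. Its two sides read $\alpha\mid\beta$ and $\beta\mid\alpha$. Both ports are upward, with threshold 0.
\item A block of type C has quota 2. One side (left or right, as needed) and the opposite side read respectively
\[
\alpha\ |_1\ \beta\ \beta'\ |_2\ \gamma\ |_3\ \eta
\qquad\text{and}\qquad
\alpha\ \gamma\ \beta\ \beta'\ \eta .
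\]
Ports 1 and 2 are downward, with thresholds 0 and 1. Port 3 is upward, with threshold 0. The terminals on the side without ports form an interval of capacity 2.
\item A block of type B is a block of type C without the pair $\eta$ and without port 3.
\end{itemize}

Given a feasible set, the \emph{load} of an upward (resp.\ downward) port is the number of selected pairs of its block that lie above (resp.\ below) it on its side. A port $x$ is \emph{active} if its load is $\theta(x)+1$.

\begin{Lemma}\label{lemBlocks}
A feasible set never exceeds the quota of a block, and no port $x$ has load larger than $\theta(x)+1$. If the quota is reached, then some port of the block is active. Moreover, for each port, the quota can be reached by non-crossing pairs of the block in such a way that only this port is active.
\end{Lemma}
\begin{proof}
In type A, the two pairs cross, and each of them activates exactly one of the two ports. In types B and C, the capacity enforces the quota, and the bounds on the loads follow. The pair $\alpha$ activates port 1, and $\eta$ activates port 3. If two pairs are selected and neither is $\alpha$ or $\eta$, then they are $\beta$ and $\beta'$, since $\gamma$ crosses both; this activates port 2. Finally, the sets $\{\alpha,\gamma\}$, $\{\beta,\beta'\}$ and $\{\gamma,\eta\}$ activate only port 1, only port 2 and only port 3, respectively.
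\end{proof}

A \emph{link} joins an upward port $x$ to a downward port $y$ of a higher block, on the same side. It is the interval of the terminals between $x$ and $y$, with capacity $\theta(x)+\theta(y)+1+h$, where $h$ is the total quota of the blocks strictly between those of $x$ and $y$. When all quotas are reached, this capacity is respected if and only if $x$ and $y$ are not both active.

If the links of each side can be drawn as non-crossing arcs on that side, then they form a laminar family. The intervals of capacity 2 inside the blocks preserve this property, as they contain no port.

\begin{Lemma}\label{lemSAT}
It is \textbf{NP}-hard to decide whether such a stack of blocks, with non-crossing links, has a feasible set reaching all the quotas.
\end{Lemma}
\begin{proof}
Satisfiability is \textbf{NP}-complete for CNF formulas whose variable-clause incidence graph $H$ is planar, whose clauses have two or three literals, and in which each variable occurs three times, twice with one sign and once with the other~\cite{DJPSY}. Take such a formula, and embed $H$ in the sphere.

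We first lay out $H$ along a line. Draw a spanning tree of the dual of $H$, and add to it one branch ending at each vertex of $H$, through one of the angles at this vertex. For a variable, choose an angle that is not between the two edges carrying the same literal. Thicken this tree slightly, except at the ends of the added branches. Its boundary is then a simple closed curve that passes through every vertex of $H$ and crosses each edge at most twice. Send one point of this curve, not on $H$, to infinity, and view the curve as a vertical line with the tree on its left.

The edges of $H$ are now made of non-crossing arcs, each lying on one side of the line. At each vertex, all the edges leave to the right. At each variable, the two edges carrying the same literal are consecutive.

Next, split each vertex $v$ of $H$, of degree $t$, into consecutive points $z_1,\dots,z_t$ of the line, from bottom to top, each keeping one edge. Add a block for $v$, with its ports on the left, and join it to these points by arcs on the left, as follows.
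\begin{itemize}
\item For a clause with three literals, place a block of type C between $z_2$ and $z_3$. Join its ports 1, 2 and 3 to $z_2$, $z_1$ and $z_3$, respectively.
\item For a clause with two literals, place a block of type B just above $z_2$. Join its ports 1 and 2 to $z_2$ and $z_1$, respectively.
\item For a variable, place a block of type B just above $z_3$. Assign port 1 to the literal carried by the edge of $z_3$, and port 2 to the opposite literal. Join each $z_i$ to the port of its literal.
\end{itemize}
No crossing is created, and each new arc leaves its port in the direction of that port.

Each $z_i$, and each point where an edge crosses the line, now has exactly one arc on each side. Replace every such point by a block of type A, and treat its two sides separately. If the arc on one side leaves upwards, attach it to the port on this side. If it leaves downwards, insert just above the block a new block of type B with its ports on this side. Join the port of the type A block to port 1 of the new block, and attach the arc to port 2. (If both sides need a new block, they are inserted in either order.)

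The arcs still do not cross, and each of them goes from an upward port to a downward port of a higher block. We take them as links. The construction takes polynomial time. Each occurrence of a literal in a clause has become a \emph{chain}, in which links alternate with blocks having two ports, from a port of the clause to the port of this literal.

Assume that a feasible set reaches all the quotas. For each variable, choose one active port of its block, and make the corresponding literal false. Each clause has an active port. Along the chain starting there, the first port of the next block is inactive, so its other port is active by Lemma~\ref{lemBlocks}, and so on. The port at the end of the chain is therefore inactive. Its literal was not made false, so it satisfies the clause.

Conversely, take a satisfying assignment, and choose one true literal in each clause. We activate exactly one port per block, as Lemma~\ref{lemBlocks} allows. In a variable, activate the port of the false literal. In a clause, activate the port of the chosen literal. In each intermediate block of a chain, activate the port facing the variable if the chain corresponds to a chosen occurrence, and the port facing the clause otherwise. No link has two active ends, and pairs of different blocks do not cross. We thus obtain a feasible set reaching all the quotas.
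\end{proof}

By Lemma~\ref{lemBlocks}, a feasible set reaches all the quotas if and only if its size is their sum. The graph of Lemma~\ref{lemGrid} is drawn in a disc, and it can also be drawn in the cylinder obtained by gluing the top of a slightly taller rectangle to its bottom. We conclude:

\begin{Th}\label{thHard}
\Disc{} and \Cyl{} are \textbf{NP}-hard, even in subgraphs of rectangular grids with all sources on the left side and all sinks on the right side.
\end{Th}

\section{Extensions and open problems}

We have shown that \Disc{} and \Cyl{} are \textbf{NP}-hard and admit polynomial-time approximation schemes. The exponent of $k$ in our running time depends on $\varepsilon$, and we do not know whether a running time of the form $f(\varepsilon)n^{O(1)}$ is possible. Note also that the constraints of Section~\ref{secHard} are special cases of those allowed in the problem \textsc{DPSP} of~\cite{CKL}, which is therefore \textbf{NP}-hard too.

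Both schemes apply to edge-disjoint paths in graphs of maximum degree 3 whose terminals are distinct and have degree 1, since edge-disjoint paths between terminals are then vertex-disjoint. When degrees are larger, paths may cross, and our approach no longer applies.

Theorem~\ref{thDisc} extends to pairs having weights in $[1,W]$, for an integer $W$. It suffices to multiply $m$ by $W$, so that Lemma~\ref{lemCells} discards at most $|S|/(qW)$ pairs, and to choose in Lemma~\ref{lemMain} the residue class of smallest weight. The running time becomes $k^{O(W/\varepsilon^2)}n^{O(1)}$. For arbitrary weights, a single pair with many cells may be too valuable to discard, and the existence of a scheme remains open.

Finally, one may ask for a scheme when the terminals are placed arbitrarily on a fixed number of faces. By Theorem~\ref{thDisc}, an analogue of Lemma~\ref{lemCut} that merges two of these faces at a small loss would be enough.

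\end{document}
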